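# Open books with uniruled pages: fillings, hypersurfaces and Reeb orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acu and Moreno proved that iterated planar contact manifolds are not weakly co-fillable, do not embed as nonseparating weak contact-type hypersurfaces, and satisfy the Weinstein conjecture. We replace the planar surface in their theorem by any Liouville domain in a uniruled projective manifold, with arbitrary monodromy. For weak fillings there is a cohomological condition, which is vacuous in their setting. We also strengthen the conclusions: the boundary carries the fundamental group of the filling, the Gromov width is uniformly bounded, and no closed symplectic hypersurface in the filling is aspherical. Finally, we show that iterated planar 5-manifolds have torsion-free second homology. Hence our class is strictly larger, and two questions of Acu, Etnyre and Ozbagci have negative answers.

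## 1. Introduction

Throughout, $(M^{2n-1},\xi=\ker\alpha)$ is a closed connected contact manifold with $n\ge2$, and open books have Liouville pages. A closed 2-form $\omega_M$ *dominates* $\xi$ if
$$\alpha\wedge(\omega_M+t\,d\alpha)^{n-1}>0\qquad\text{for all }t\ge0 .$$
This is the condition defining weak fillings and weak contact-type hypersurfaces [MNW].

A union of boundary components of a symplectic manifold is *pseudoconvex* if its Levi form is nonnegative for some tame almost complex structure. This includes the empty set, Levi-flat boundaries, and weakly dominated contact boundaries [MNW, Theorem D].

### Previous results

A planar contact 3-manifold is not weakly co-fillable [Et], separates whenever it is a contact-type hypersurface of a closed symplectic manifold [ABW], and satisfies the Weinstein conjecture [ACH]. Its fillings contain no symplectic surface of positive genus [GGP]. In higher dimensions, the best results I know are the following.

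* Acu and Moreno [AM] extend the first three statements, in the weak setting, to *iterated planar* manifolds. For the Weinstein conjecture see also [Ac]. These manifolds are open books whose page carries a tower of Lefschetz fibrations ending in a planar surface.
* Dörner, Geiges and Zehmisch [DGZ] find contractible Reeb orbits when the binding is a hypersurface of restricted contact type in a subcritical Stein manifold. Suhr and Zehmisch [SZ] prove non-co-fillability and the strong Weinstein conjecture for concave ends of cobordisms containing an essential local foliation by spheres.
* Moreno and Zhou [MZ1, MZ2] deduce the Weinstein conjecture, and the absence of *strong* co-fillings, from finiteness of an SFT invariant called planarity. They verify finiteness for iterated planar manifolds and several other families. Finite planarity does not exclude weak co-fillings, as the standard $T^3$ shows.
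* Acu, Etnyre and Ozbagci [AEO] introduce *projective* contact manifolds, whose page is a convex domain in a blow-up of projective space, and propose extending the planar theory to them. They also ask whether every overtwisted contact manifold is iterated planar, and whether Barden's 5-manifolds $M_k$, $2\le k<\infty$, carry any iterated planar structure.

### New results

Call a closed connected symplectic manifold $X$ a *uniruled target* if it is one of the following:

* a uniruled complex projective manifold with any Kähler form;
* a rational or ruled symplectic 4-manifold, blow-ups included.

**Definition 1.1.** The contact manifold $(M,\xi)$ is *iterated uniruled* if there is a chain of connected contact manifolds $B_1\subset\dots\subset B_m=M$, $m\ge1$, such that:

* for $i<m$, $B_i$ is the binding of an open book supporting $B_{i+1}$;
* $B_1$ is supported by an open book whose page $F$ embeds symplectically, in codimension zero, in a uniruled target $X$.

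All monodromies are arbitrary. A class $a\in H^2(M;\mathbb R)$ is *admissible* if $a|_F$ extends to $X$.

The zero class is admissible, so admissibility is no restriction for strong fillings or contact-type hypersurfaces. Iterated planar manifolds are iterated uniruled with $X=\mathbb{CP}^1$. In that case $H^2(F)=0$, so every class is admissible.

**Theorem A.** *Let $(M,\xi)$ be iterated uniruled, and let $\omega_M$ be a dominating form with admissible class. There is a constant $E>0$, depending only on $(M,\xi,\omega_M)$, for which the following hold. In (1)–(4), $(W,\omega)$ is any compact connected symplectic manifold having $M$ as a component of its oriented boundary, with $\omega|_{TM}=\omega_M$.*

1. *If $\partial W\setminus M$ is pseudoconvex, then it is empty, and $\pi_1(M)\to\pi_1(W)$ is surjective.*
2. *If $\partial W=M$, then the Gromov width of $W$ is at most $E$.*
3. *Suppose $\partial W=M$, and let $D\subset\operatorname{int}W$ be a closed symplectic submanifold of codimension two. For every tame almost complex structure on $D$, there is a holomorphic sphere in $D$ on which the normal bundle of $D$ has negative degree.*
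4. *Suppose $\partial W=M\sqcup M'\sqcup N$, where $M'$ is pseudoconvex and $N\neq\emptyset$ is strongly concave with induced contact form $\beta$. Then $\beta$ has a nonempty finite collection of closed Reeb orbits that is null-homologous in $N$ and has total action at most $E$. In particular, $(M,\xi)$ satisfies the strong Weinstein conjecture.*
5. *Let $(Q,\omega)$ be compact and connected, with pseudoconvex boundary. Every embedding of $M$ as a hypersurface in $\operatorname{int}Q$ with $\omega|_{TM}=\omega_M$ separates $Q$.*

No semipositivity is assumed. The case $X=\mathbb{CP}^1$ contains all three theorems of [AM]. Even in that case, the following appear to be new in dimensions at least five: the exclusion of merely pseudoconvex boundary components, the $\pi_1$-surjectivity, and parts (2) and (3). For $\pi_1$-surjectivity for special contact manifolds under asphericity or semipositivity assumptions, see [GKZ, GN].

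Here are some cases covered by Theorem A.

* The page $F$ may be the Liouville domain of **any smooth uniruled affine variety**, since that domain embeds in a projective compactification [Se, §4b]. The planar case is the case of affine curves.
* Every projective contact 5-manifold of [AEO] is iterated uniruled. The same holds in higher dimensions when the form on the blow-up is Kähler.
* All classes are admissible if $F$ is the complement of a smooth ample divisor $\Delta$ in a Fano manifold of complex dimension at least three, because $H^3(X,F;\mathbb R)=H^1(\Delta;\mathbb R)=0$. All classes are also admissible if $\dim F=4$ and $F$ has nondegenerate intersection form, because then $H_2(F;\mathbb R)$ injects into $H_2(X;\mathbb R)$.

Part (3) also gives an obstruction. A prequantization bundle over a closed symplectically aspherical manifold is never iterated uniruled, hence never iterated planar, because the disc bundle fills it.

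The second theorem shows that the enlargement of the class is strict, even at the level of smooth manifolds.

**Theorem B.** *If a contact 5-manifold $M$ is supported by an open book whose binding is a connected planar contact 3-manifold, then $H_2(M;\mathbb Z)$ is torsion-free. In particular, this holds for every iterated planar 5-manifold.*

**Corollary C.** *Let $k\ge2$ be a prime power, and let $M_k$ be the simply connected spin 5-manifold with $H_2=(\mathbb Z/k)^2$. Then $M_k$ carries a Stein fillable iterated uniruled contact structure for which all classes are admissible. It carries no iterated planar contact structure.*

*Proof.* The last statement is Theorem B. The manifold $M_k$ is the Brieskorn manifold $\Sigma(3,3,3,k)$ if $3\nmid k$, and $\Sigma(2,4,4,k)$ if $k$ is odd [vK]. These have supporting open books with pages $\{x^3+y^3+z^3=1\}$ and $\{x^2+y^4+z^4=1\}$ [KvK, §4]. The pages are affine parts of del Pezzo surfaces, so they are uniruled. Finally, $H^2(M_k;\mathbb R)=0$. ∎

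Since $M_k$ also carries overtwisted structures [BEM], both questions of [AEO] quoted above have negative answers.

I do not know whether admissibility can be removed from Theorem A. Strictness of the enlargement is proved here only in dimension five.

**Method.** We use the page-capping cobordism of Eliashberg [El] and [DGZ], iterated as in [AM]. The arguments of [AM, DGZ, SZ] rest on a region foliated by spheres. We replace that foliation by a nonzero count of spheres through one point and one cycle. The difficulty is that a cycle in $X$ need not survive the monodromy or extend over an unknown filling. Exactness of the page resolves this, because it lets us choose the cycle in $X\setminus F$.

## 2. Rulings

Let $(Z,\omega)$ be symplectic and let $J$ be tame. A *curve* is a nonconstant genus-zero stable $J$-holomorphic map. A smooth function is *plurisubharmonic* (psh) if it is subharmonic along every $J$-holomorphic disc. A psh function is constant on every curve.

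Let $g:Y\to Z$ be a proper smooth map from an oriented manifold without boundary. Let $p\in Z$, and let $A\in H_2(Z;\mathbb Z)$ satisfy
$$2c_1(A)-2=\dim Z-\dim Y.\tag{2.1}$$
Define $\mathcal M_A(p)$ to be the space of pairs $([u,z_0,z_1],y)$, where $[u,z_0,z_1]$ is a two-pointed curve of class $A$, $y\in Y$, and
$$u(z_0)=p,\qquad u(z_1)=g(y).$$
Its expected dimension is zero. Let $\mathcal M(p;E)$ be the union of these spaces over all $A$ satisfying (2.1) and $\omega(A)\le E$.

Such a space is *regular* if, at each of its elements:

* the domain is smooth and $u$ is simple;
* the linearized operator $D_u$ is onto;
* the two constraints are cut out transversely.

A compact regular space is a finite set with signs. Its *count* is the sum of the signs.

**Definition 2.1.** Let $(X,\omega)$ be a connected symplectic manifold, and let $L$ be a compact subset containing $\partial X$. A *ruling* of $(X,L)$ consists of:

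* a tame $J$ and a proper psh function $\psi:X\to[0,\infty)$ vanishing near $L$;
* a proper map $g:Y\to X$ as above, with $g(Y)\cap L=\emptyset$;
* a point $p$ and a number $E_0>0$ such that $\mathcal M(p;E_0)$ is regular with nonzero count.

If $\partial X\neq\emptyset$, we also require $\psi(p)>0$.

A *ruled cap* for $(M,\xi)$ is a symplectic manifold $K$ with strongly concave boundary $(M,\xi)$, together with a ruling of $(K,M)$.

The manifolds $X$ and $K$ need not be compact. However, all curves through $p$ lie in the compact set $\psi^{-1}(\psi(p))$, which misses the boundary. So $\mathcal M(p;E_0)$ is compact.

The next lemma is our only use of virtual techniques. It is the standard cobordism argument, used in the same way in [MNW, AM]; see also [SZ]. It rests on two published results.

**(P1)** [HWZ1] Stable maps form a polyfold with sc-smooth evaluation maps. The operator $\bar\partial_J$ is a naturally oriented sc-Fredholm section over it, of the expected index.

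**(P2)** [HWZ2, HWZ3] An oriented sc-Fredholm section with compact zero set admits small multisection perturbations, supported near its non-transverse zeros, whose solution sets are compact oriented weighted branched orbifolds. In dimension one, the weighted signed count of boundary points is zero.

The statement of (P1) in [HWZ1] is for closed targets and compatible $J$. The charts, the Fredholm property and the orientation are local near a given curve, and apply equally to tame $J$ on an open manifold. Compactness is the global issue, and we check it separately.

**Lemma 2.2.** *Suppose $\partial Z=\emptyset$, and let $\ell:[0,1]\to Z$ be a smooth path. Assume that the curves in all the spaces $\mathcal M_A(\ell(t))$ lie in one compact subset of $Z$. If $\mathcal M_A(\ell(0))$ is regular with nonzero count, then $\mathcal M_A(\ell(1))\ne\emptyset$.*

*Proof.* Let $\mathcal B$ be the polyfold of two-pointed genus-zero stable maps of class $A$. On it, $\bar\partial_J$ has index $\dim Z+2c_1(A)-2$. Fix a metric on $Z$. On the open subset of $\mathcal B\times[0,1]\times Y$ where $u(z_0)$ is close to $\ell(t)$ and $u(z_1)$ is close to $g(y)$, consider the section
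$$(u,t,y)\longmapsto\big(\bar\partial_Ju,\ \exp_{\ell(t)}^{-1}u(z_0),\ \exp_{g(y)}^{-1}u(z_1)\big).$$
We have added finitely many parameters and finitely many sc-smooth equations. So this is an oriented sc-Fredholm section, and its index is one by (2.1). Its zero set is compact, by Gromov compactness and properness of $g$.

Suppose there are no zeros at $t=1$. The zeros at $t=0$ have trivial isotropy and are transverse within the boundary. We can therefore perturb away from the boundary. By (P2), the count of $\mathcal M_A(\ell(0))$ is zero, a contradiction. ∎

## 3. Uniruled targets

**Proposition 3.1.** *If $F$ is a Liouville domain embedded symplectically, in codimension zero, in a uniruled target $(X,\omega)$, then $(X,F)$ has a ruling.*

*Proof.* Take $\psi=0$. We first find a tame $J$, a point $p$, a number $E_0$ and an integer $k\ge2$ with two properties.

**(i)** Every curve through $p$ with area at most $E_0$ and Chern number $k$ has exactly one nonconstant component $u$. This component is simple, and $D_u$ is onto on the sections vanishing at any given point of $u^{-1}(p)$.

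Given (i), the one-pointed curves of this kind with marked point at $p$ form a closed oriented manifold $\mathcal N$ of dimension $2k-4$. Adding a second marked point gives an $S^2$-bundle $U\to\mathcal N$ with a smooth evaluation map $e:U\to X$. The second property is:

**(ii)** $\int_Ue^*\omega^{k-1}>0$.

*The projective case.* We follow the minimal-curve argument of Kollár and Ruan. Let $J$ be the integrable structure. Choose $p$ very general, so that every rational curve through $p$ is free [Ko, II.3.11]. This means that $H^1(u^*TX\otimes\mathcal O(-1))=0$.

Let $E_0$ be the least area of a rational curve through $p$. It exists by uniruledness and Gromov compactness. Let $k$ be the Chern number of a minimizer; freeness gives $k\geq2$. Minimality excludes multiple covers and additional nonconstant components. So (i) holds, and $U$ is a nonempty projective manifold of complex dimension $k-1$.

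Suppose that $e^{-1}(q)$ had positive dimension for some $q\ne p$. Then there would be a positive-dimensional family of rational curves through $p$ and $q$. By Mori's bend-and-break [Ko, II.5], it would degenerate to a reducible or non-reduced rational cycle through $p$. This contradicts minimality. Hence $e$ is generically finite on every component of $U$, which gives (ii).

*The four-dimensional case.* By McDuff [Mc], either $X$ is $\mathbb{CP}^2$ with a Kähler form, which we have treated, or it contains a symplectic sphere $S$ of square zero. In the latter case, for every tame $J$, a curve of class $[S]$ passes through every point. Put $k=2$ and $E_0=\omega(S)$.

For generic $J$, all simple spheres are regular and have $c_1\ge1$. Moreover, there are only countably many with $c_1=1$, and only countably many non-immersed ones with $c_1=2$ [We, Chapter 2]. Choose $p$ off these spheres, and a regular value of the evaluation maps on all spaces of one-pointed simple spheres. A nonconstant component through $p$ then covers a simple sphere with $c_1\ge2$. So (i) holds, and $\mathcal N$ is a nonempty finite set of immersed spheres with trivial normal bundle.

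For any real-linear Cauchy–Riemann operator on a trivial line bundle over $S^2$, nonzero kernel elements vanish nowhere. So every such operator is an isomorphism on the sections vanishing at the marked point. Deforming to a complex-linear operator shows that each point of $\mathcal N$ has sign $+1$. The integral in (ii) is therefore a sum of positive areas.

*Choice of the cycle.* The form $\omega^{k-1}$ is exact on $F$. By (ii), the class $e_*[U]$ does not come from $H_{2k-2}(F;\mathbb R)$, so it is nonzero in $H_{2k-2}(X,F;\mathbb R)$. The intersection pairing identifies this group with the dual of $H_{\dim X-2k+2}(X\setminus F;\mathbb R)$. By Thom's theorem, the latter group is spanned by maps from closed oriented manifolds.

Hence some such map $g:Y\to X\setminus F$ has nonzero intersection number with $e$. Perturb $g$ so that it is transverse to $e$ and misses $p$; the latter is possible since $\dim Y<\dim X$. Then $\mathcal M(p;E_0)=U\times_XY$, and the two marked points never collide on it. It is regular, and its count is that intersection number up to sign. ∎

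## 4. Caps for open books

**Proposition 4.1.** *Let $(X,F)$ have a ruling, where $\partial X=\emptyset$ and $(F,\lambda)$ is a connected Liouville domain of codimension zero with $d\lambda=\omega|_F$. Let $(M,\xi)$ be supported by an open book with page $F$. Then $M$ has a ruled cap $K$. A class $a\in H^2(M;\mathbb R)$ extends to $K$ whenever $a|_F$ extends to $X$.*

*Proof.* By Giroux [Gi] (see also [DGZ, §3]), $(M,\xi)$ is the contact open book associated with a symplectomorphism $\varphi$ supported in $\operatorname{int}F$ and satisfying $\varphi^*\lambda=\lambda+dh$. The function $h$ is locally constant near $B=\partial F$. After composing $\varphi$ with the time-one map of a Hamiltonian that is locally constant near $B$, we may assume that $h=0$ there.

Choose a two-sided collar $(1-\delta,1+\delta)\times B\subset X$ of $B$ on which $\lambda$ extends as $t\alpha_B$. Let $F_0$ be $F$ minus this collar. For small $\delta$, both $\varphi$ and $h$ are supported in $\operatorname{int}F_0$. Extend $\varphi$ to $X$ by the identity.

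*The ambient manifold.* Let $X_\varphi$ be the mapping torus, with $(x,\theta+2\pi)\sim(\varphi(x),\theta)$. Put
$$P=\big(X_\varphi\times(0,\infty)_\rho\big)\ \cup\ \big((X\setminus F_0)\times\mathbb C\big),\qquad \Omega=\omega+d\rho\wedge d\theta .$$
The pieces are glued by $z=\sqrt{2\rho}\,e^{i\theta}$. Thus $z:P\to\mathbb C$ is globally defined.

Let $\chi:[0,2\pi]\to[0,1]$ equal $0$ near $0$ and $1$ near $2\pi$. Over $F$ and the collar, $\Omega$ has the primitive
$$\Lambda=\lambda+d(\chi(\theta)h)+\rho\,d\theta .$$
Its Liouville field is $V=V_\theta+(\rho+\chi'h)\partial_\rho$, where $V_\theta$ is the Liouville field of $\lambda+\chi(\theta)\,dh$.

*The cap.* Fix $c>\max|\chi'h|$. Choose a smooth function $f:X\to[0,\infty)$ such that:

* $f=0$ on $F_0$;
* on the collar, $f=f(t)$, with $f'>0$ and $f(1)=c$;
* $f>c$ outside $F$.

The level set $\{f+\rho=c\}\subset P$ is compact and lies over $F$. On it,
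$$V(f+\rho)=\begin{cases}c+\chi'h>0&\text{over }F_0,\\ tf'(t)+\rho>0&\text{over the collar.}\end{cases}$$
So it is a contact-type hypersurface. Its contact form is $\lambda+d(\chi h)+c\,d\theta$ on the mapping torus of $F_0$. On the remaining neighbourhood of the binding $\{z=0\}$, the form is $t\alpha_B+(c-f(t))\,d\theta$. This is Giroux's model, so we identify the hypersurface with $(M,\xi)$.

Set $K=\{f+\rho\ge c\}$. Its boundary $M$ is concave. It is connected, since increasing $\rho$ moves every point into the connected set $\{\rho\ge c\}$.

*The ruling.* Let $(J,\psi,g,p,E_0)$ be the ruling of $(X,F)$. Choose tame structures $J_\theta$ on $X$, for $\theta\in[0,2\pi]$, such that $J_\theta=J$ outside $F_0$, $J_\theta=J$ for $\theta\le\pi$, and $J_\theta=\varphi^*J$ near $\theta=2\pi$. Then $\tilde J=J_\theta\oplus i$ is tamed by $\Omega$, and $z$ is $\tilde J$-holomorphic.

The function $\psi$ vanishes near $F$, and the projection $(X\setminus F_0)\times\mathbb C\to X$ is holomorphic. So $\psi$ defines a psh function on $P$. Let $\kappa:[0,\infty)\to[0,\infty)$ be smooth and convex, with zero set $[0,c+1]$. Then
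$$\tilde\psi=\psi+\kappa(\rho)$$
is psh and vanishes near $M$. It is proper on $K$, because its sublevel sets meet each of $\{\rho\ge c/2\}$ and $\{f\ge c/2\}$ in a compact set.

Define $\tilde g:Y\times\mathbb C\to K$ by $\tilde g(y,z)=(g(y),z)$. Since $g(Y)$ misses $F$, this map is well defined and proper, and it misses $M$. Let $\tilde p$ be the copy of $p$ in the fibre $\{\theta=\pi/2,\ \rho=c+2\}$. Then $\tilde\psi(\tilde p)>0$.

The holomorphic function $z$ is constant on every curve. So the curves through $\tilde p$ are exactly the curves in $(X,J)$ through $p$, with the same areas and Chern numbers. The constraints $g$ and $\tilde g$ have the same codimension. Hence $\mathcal M(\tilde p;E_0)=\mathcal M(p;E_0)$.

Near this fibre, $\tilde J=J\oplus i$. The linearized constrained problem is therefore the direct sum of the problem in $X$ and the map
$$(v,w)\longmapsto\big(\bar\partial v,\ v(z_0),\ v(z_1)-w\big),\qquad v:S^2\to\mathbb C,\quad w\in\mathbb C .$$
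This map is a complex-linear isomorphism. So the space is regular, and its count is still nonzero.

*Cohomology.* Put $C=X\setminus\operatorname{int}F$. The part of $K$ over $F$ deformation retracts onto $M$ by decreasing $\rho$. The rest of $K$ is $C\times\mathbb C$, and the two parts meet in $B\times\mathbb C$. By Mayer–Vietoris, $a$ extends to $K$ if $a|_B$ extends to $C$. This holds if $a|_F$ extends to $X$. ∎

**Corollary 4.2.** *An iterated uniruled contact manifold has a ruled cap to which all admissible classes extend.*

*Proof.* We use induction along the chain. For $B_1$, combine Propositions 3.1 and 4.1.

Suppose that $K_i$ is such a cap for $B_i$, and let $F'$ be the page of $B_{i+1}$. Scale the form on $K_i$ by a large constant and insert a piece of the symplectization of $B_i$. We can then glue $F'$ to $K_i$, obtaining a symplectic manifold $X'$ without boundary.

Extend $\psi$ by zero, and extend $J$ as a tame structure. Since $\psi(p)>0$, the curves through $p$ stay in $K_i$. So $(X',F')$ has a ruling, and Proposition 4.1 gives a ruled cap $K_{i+1}$.

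If $a\in H^2(B_{i+1};\mathbb R)$ is admissible, then $a|_{B_i}$ extends to $K_i$ by induction. By Mayer–Vietoris, $a|_{F'}$ extends to $X'$. Hence $a$ extends to $K_{i+1}$. ∎

## 5. Proof of Theorem A

We use only that $M$ has a ruled cap $(K,\omega_K)$ to which $[\omega_M]$ extends. Let $(J_K,\psi,g,p,E_0)$ be its ruling, and let $\alpha$ be the induced contact form on $M$.

### 5.1. Attaching the cap

Choose a closed 2-form $\eta$ on $K$ with $\eta|_{TM}=\omega_M$. Choose $b$ so large that $K'=\{\psi<b\}$ contains a path from $p$ to $M$. Replace $Y$ by $g^{-1}(K')$.

By Gromov compactness, the curves through $p$ have only finitely many areas below any given bound. Increase $E_0$ slightly, without changing $\mathcal M(p;E_0)$, so that $E_0$ is not one of these areas.

On the compact set $\{\psi\le b\}$, we have $|\eta(v,J_Kv)|\le C_0\,\omega_K(v,J_Kv)$ for some constant $C_0$. So for large $R$, the form $\omega_R=R\omega_K+\eta$ tames $J_K$ on $K'$, and every curve $u$ through $p$ satisfies
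$$\omega_R(u)\le RE_0\iff\omega_K(u)\le E_0.\tag{5.1}$$
Fix such an $R$ and put $E=RE_0$. These choices do not involve $W$.

Now let $(W,\omega)$ be connected, possibly noncompact, with $\partial W=M\sqcup M'$ and $\omega|_{TM}=\omega_M$. Here $M$ has the boundary orientation. Form
$$Z=(W,\omega)\ \cup\ \big([0,R]\times M,\ \omega_M+d(t\alpha)\big)\ \cup\ (K',\omega_R).$$
The middle form is symplectic because $\omega_M$ dominates $\xi$. The restricted 2-forms agree along both seams, so the pieces glue symplectically by the hypersurface neighbourhood theorem.

Extend $\psi$ by zero. Any tame $J$ on $W$ extends to a tame $J$ on $Z$ that equals $J_K$ near $\operatorname{supp}\psi$. We always use such an extension. Then $\psi$ is psh on $Z$, so the curves through $p$ stay in $K'$. By (5.1), $\mathcal M(p;E)$ is regular with nonzero count.

A *test curve* is a curve in $Z$ of area at most $E$ that meets both $W$ and $g(Y)$. Every test curve meets $M$ and lies in $\psi^{-1}(0)$. The set $\psi^{-1}(0)$ is the union of $W$ and a compact set.

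When applying compactness or monotonicity near $M'$, we extend $\omega$ and $J$ over an external collar.

### 5.2. Test curves sweep out the filling

**Lemma 5.1.** *If $M'$ is pseudoconvex for $J$, then a curve meeting $M'$ is contained in $M'$. In particular, no test curve meets $M'$.*

*Proof.* Let $\tau\le0$ be a local defining function for $M'$, and put $\mathcal L(v)=-d(d\tau\circ J)(v,Jv)$. Along $M'$, we have $\mathcal L\ge0$ on $\ker d\tau\cap\ker(d\tau\circ J)$. Hence, locally,
$$\mathcal L(v)\ge-C_1\big(|\tau||v|^2+|v|\,|d\tau(v)|+|v|\,|d\tau(Jv)|\big).$$
For a holomorphic map $u$, the function $w=\tau\circ u\le0$ satisfies $\Delta w=\mathcal L(\partial_xu)$. So locally
$$\Delta w+C_2|\nabla w|-C_2w\ge0 .$$
By Hopf's strong maximum principle, $w$ vanishes near each of its zeros. Thus $u^{-1}(M')$ is open and closed in the connected nodal domain. ∎

**Proposition 5.2.** *Suppose that $M'$ is pseudoconvex for $J$, and that all test curves lie in one compact subset of $Z$. Then $W$ is compact and $M'=\emptyset$. Moreover, every point of $W$ lies on a test curve homologous to a curve in $K'$.*

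*Proof.* The union $T$ of the images of all test curves is compact, by Gromov compactness. By Lemma 5.1, it lies in $Z^\circ=Z\setminus M'$.

Since $\mathcal M(p;E)$ has nonzero count, so does $\mathcal M_A(p)$ for some $A\in H_2(Z^\circ;\mathbb Z)$ of area at most $E$. This class is represented by a curve in $K'$.

Given $q\in W\setminus M'$, choose a path $\ell$ in $Z^\circ$ from $p$ to $q$. A curve in $\mathcal M_A(\ell(t))$ either is a test curve or lies in $\{\psi\le\max_\ell\psi\}\setminus W$. The latter set has compact closure in $Z^\circ$. So Lemma 2.2 applies to $Z^\circ$, and gives a test curve of class $A$ through $q$.

It follows that $W\setminus M'=T\cap W$ is compact. This set is dense in $W$, so it equals $W$. ∎

The compactness hypothesis is automatic when $W$ is compact. It also holds in covering spaces.

**Corollary 5.3.** *Let $Q$ be a compact symplectic manifold with pseudoconvex boundary, and let $\tilde Q\to Q$ be a covering. Suppose that $W$, as in §5.1, is a closed subset and a codimension-zero submanifold of $\tilde Q$, with $M'\subset\partial\tilde Q$. Then $W$ is compact and $M'=\emptyset$.*

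*Proof.* Choose a tame $J$ making $\partial Q$ pseudoconvex, and a metric on $Q$. Lift both to $W$.

By monotonicity and compactness of $Q$, there are $\delta,\varepsilon>0$ with the following property. A curve through a point $x\in W$ with $\operatorname{dist}(x,M)>\delta$ has area at least $\varepsilon$ in the $\delta$-ball about $x$.

A test curve is connected and meets $M$. If it reaches distance $3j\delta$ from $M$ inside $W$, it passes through the centres of $j$ disjoint such balls. Hence $j\le E/\varepsilon$. Closed bounded subsets of $W$ are compact, so Proposition 5.2 applies. ∎

### 5.3. The five statements

The covering argument in (1) goes back to Eliashberg, and the one in (5) to [ABW].

**Proof of (1).** Proposition 5.2 gives $\partial W=M$. Let $\tilde W\to W$ be the connected covering corresponding to the image of $\pi_1(M)$. One component of $\partial\tilde W$ maps diffeomorphically onto $M$.

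Since $M$ is pseudoconvex in $W$, Corollary 5.3 applies to $\tilde W$. It shows that this component is all of $\partial\tilde W$. So the covering has degree one.

**Proof of (2).** Suppose that a closed ball of capacity $a$ embeds symplectically in $\operatorname{int}W$. Choose $J$ standard on the ball. By Proposition 5.2, a test curve passes through its centre. Lelong's inequality gives $a\le E$.

**Proof of (3).** Extend the given structure on $D$ to a tame $J$ on $W$ preserving $TD$. By Proposition 5.2, some test curve $u$ meets $D$ and is homologous to a curve in $K'$. In particular, $[u]\cdot[D]=0$.

The curve $u$ is connected, and it is not contained in $D$ because it meets $g(Y)$. So some component of $u$ meets $D$ without lying in it. By positivity of intersections [CM, Proposition 7.1], the components not contained in $D$ have positive total intersection number with $D$. Hence some component contained in $D$ has negative intersection number with $D$. That number is the degree of the normal bundle on the component.

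**Proof of (4).** First assume that $\beta$ is nondegenerate. Attach the end $\big((-\infty,0]\times N,\ d(e^s\beta)\big)$ to $W$, obtaining $\hat W$. Choose $J$ cylindrical on the end and making $M'$ pseudoconvex.

Since $\hat W$ is noncompact, Proposition 5.2 shows that its test curves lie in no compact set. Passing to components, we obtain nonconstant spheres $u_j$ in $\psi^{-1}(0)$, of area at most $E$, with $\min(s\circ u_j)\to-\infty$. The end is exact, so each $u_j$ meets $W$.

For a regular value $s<0$, put
$$a_j(s)=\int_{\partial\left(u_j^{-1}((-\infty,s]\times N)\right)}u_j^*\beta .$$
Since $u_j^*d\beta\ge0$, this function is nonnegative and nondecreasing. Stokes' theorem gives $e^sa_j(s)\le E$. Letting $s\to0$, we get $0\le a_j\le E$. In particular, the Hofer energies of the $u_j$ are bounded.

By SFT compactness [BEHWZ, Theorem 10.2], a subsequence converges to a holomorphic building. Each $u_j$ meets $W$, and the sequence goes arbitrarily far down the end. So the main level has at least one negative puncture. The bound on $a_j$ shows that its asymptotic orbits have total action at most $E$. The lower levels project to a 2-chain in $N$ bounded by these orbits.

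For general $\beta$, choose functions $h_j:N\to(0,1)$ converging smoothly to $1$, with $h_j\beta$ nondegenerate. Apply the preceding argument to the part of $\hat W$ above the graph $s=\log h_j$. The constant $E$ is the same for all $j$. Periods are uniformly bounded below, so the number of orbits in the resulting collections is bounded. By Arzelà–Ascoli, a subsequence converges to the required collection for $\beta$.

Finally, let $\beta$ be any contact form for $\xi$. Take $\omega_M=d\alpha$, and let $W$ be the region of the symplectization between a small multiple of $\beta$ and $\alpha$. This gives the strong Weinstein conjecture for $(M,\xi)$.

**Proof of (5).** Suppose that $M$ does not separate, and take the infinite cyclic cover of $Q$ dual to $M$. A lift of $M$ cuts this cover into two connected noncompact pieces. One of them has $M$ as a component of its oriented boundary. This contradicts Corollary 5.3. ∎

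## 6. Proof of Theorem B

Let $F^4$ be the page, $\varphi$ the monodromy, and $B=\partial F$ the planar binding. Homology has integer coefficients.

**Step 1: the variation map.** For any open book, $H_j(M,F)\cong H_{j-1}(F,B)$. Under this isomorphism, the connecting map is, up to sign, the variation $\operatorname{var}[x]=[\varphi(x)-x]$. So there is an exact sequence
$$H_2(F,B)\xrightarrow{\ \operatorname{var}\ }H_2(F)\to H_2(M)\to H_1(F,B).$$
The last group vanishes, by Theorem A(1) applied to the filling $F$ of $B$. Hence $H_2(M)\cong\operatorname{coker}(\operatorname{var})$.

**Step 2: a simply connected cap.** Cap off $B$ using a planar open book, as in [El, Et]. In the notation of §4, take the cap associated with a planar page in $S^2$ and truncate it to $\{\rho\le c+1\}$. Its new boundary is the mapping torus of a Hamiltonian diffeomorphism of $S^2$. Close this boundary symplectically with $S^2\times D^2$, and call the resulting compact cap $C$.

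The manifold $C$ is obtained from $S^2\times D^2$ by attaching 2-handles along sections of $S^2\times S^1\to S^1$. There is one handle for each boundary circle of the planar page. So $C$ is simply connected.

The cap contains a symplectic fibre sphere $S$ of square zero. The core of one handle, together with a section of $S^2\times D^2\to D^2$, gives a class $\sigma\in H_2(C)$ with $\sigma\cdot S=1$.

Let $X=F\cup C$, and extend $\varphi$ by the identity to a symplectomorphism $\Phi$ of $X$. Since $H_1(C)=0$, the map
$$j:H_2(X)\to H_2(X,C)\cong H_2(F,B)$$
is onto. Since $H_3(X,F)\cong H_3(C,B)\cong H^1(C)=0$, the map $i:H_2(F)\to H_2(X)$ is injective. Also $\Phi_*-1=i\circ\operatorname{var}\circ j$. Therefore
$$H_2(M)\cong\frac{i(H_2(F))}{(\Phi_*-1)H_2(X)}\ \subset\ \operatorname{coker}(\Phi_*-1).\tag{6.1}$$

**Step 3: $\Phi_*$ permutes a basis.** By McDuff [Mc], $X$ is a blow-up of an $S^2$-bundle over a surface, with $S$ as a fibre. So $H_2(X)$ is free with basis $\sigma,S,x_1,\dots,x_r$, where $x_i\cdot S=0$ and $x_i\cdot x_j=-\delta_{ij}$. Put
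$$e_i=\pm\big(x_i-(x_i\cdot\sigma)S\big).$$
Then $\sigma,S,e_1,\dots,e_r$ is a basis. The $e_i$ span the orthogonal complement of $\langle\sigma,S\rangle$, and $e_i\cdot e_j=-\delta_{ij}$. Since $c_1(X)$ is characteristic, each $c_1(e_i)$ is odd. Choose the signs so that $c_1(e_i)>0$.

The isometry $\Phi_*$ fixes $\sigma$ and $S$, because both lie in $C$. So it preserves their orthogonal complement. The only vectors of square $-1$ in that complement are the $\pm e_i$. Since $\Phi_*$ also preserves $c_1$, it permutes the $e_i$ without changing signs.

Thus $\Phi_*$ permutes a basis of $H_2(X)$, and $\operatorname{coker}(\Phi_*-1)$ is free abelian on the set of orbits. By (6.1), $H_2(M)$ is torsion-free. ∎
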